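\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HoC}{\mathcal{H}o(\C)}
\newcommand{\HoW}{\mathcal{H}o(\C,\W)}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\id}{\mathit{id}}
\newcommand{\To}{\Rightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The homotopy bicategory of a model bicategory\\ via cancellation}
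\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Descotte, Dubuc and Szyld that the localization of a model bicategory $\C$ at its weak equivalences is the bicategory $\HoC$ of fibrant-cofibrant objects, arrows, and classes of homotopies. We add 2-cells to $\C$ so that weak equivalences can be cancelled on either side. In the resulting bicategory, fibrant-cofibrant replacement is a pseudofunctor for formal reasons. An induction based on one lifting lemma shows that every 2-cell between arrows from a cofibrant to a fibrant object is a composite of homotopies on a fixed cylinder. Factorizations need not be functorial, and 2-cells need not be invertible.
\end{abstract}

\section{Introduction}

A theorem of Quillen \cite{Quillen} computes the localization of a model category without zigzags: one restricts to the fibrant-cofibrant objects and identifies homotopic arrows. In dimension 2 the homotopies can be kept, as 2-cells. Axioms for model 2-categories were proposed by Descotte \cite{Descotte} and by Barton \cite{Barton}. Descotte, Dubuc and Szyld defined model bicategories, whose lifting axiom also concerns the non-invertible 2-cells, and proved the corresponding localization theorem \cite[Theorem 6.4]{DDS}. For a model bicategory $\C$ with weak equivalences $\W$, it says that fibrant-cofibrant replacement gives a pseudofunctor $q\colon\C\to\HoC$ to the homotopy bicategory, and that
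\[
q^*\colon \Hom(\HoC,\D)\longrightarrow \Hom_\W(\C,\D)
\]
is a biequivalence for every bicategory $\D$. The subscript selects the pseudofunctors that send the arrows of $\W$ to equivalences.

Their proof, which builds on \cite{DDSloc}, is the only one we know in this generality. The case of a model category is treated in \cite{Girabel} and \cite{DG}, where the absence of non-invertible 2-cells and the use of functorial factorizations allow simplifications.

In \cite{DDS}, each 2-cell needed along the way must be exhibited as a homotopy of a particular kind. Cofibrant replacement acts on one bicategory, made of left homotopies, and fibrant replacement on another, made of right homotopies. Comparing the different kinds takes a calculus of morphisms of cylinders and a long computation turning a left homotopy into a right one. A separate transfer theorem supplies the pseudofunctor axioms.

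\smallskip

\emph{In this article we prove the same theorem, for the same $\HoC$ and the same $q$, without this apparatus. We work in a larger bicategory in which the required 2-cells exist by construction, and we show once, by induction, that the relevant ones are homotopies.}

\smallskip

The proof has three parts.

\smallskip

\noindent{\bf A.} We adjoin to $\C$ the 2-cells needed to cancel a weak equivalence $w$. A 2-cell $wf\To wg$ or $fw\To gw$ produces a 2-cell $f\To g$, and these operations may be iterated. The construction is self-dual, and the resulting bicategory $\K$ contains both the left and the right homotopies.

\smallskip

\noindent{\bf B.} If $X$ is cofibrant and $Y$ is fibrant, every 2-cell in $\K(X,Y)$ is a composite of homotopies (Theorem \ref{thm:chains}). Cancellation on the left is handled by a lifting lemma. Cancellation on the right follows by duality, once a single use of the interchange law has shown that left and right homotopies agree. Thus $\HoC$ is a full sub-bicategory of $\K$.

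\smallskip

\noindent{\bf C.} Both arrows of a replacement $X\leftarrow QX\to RQX$ can be cancelled in $\K$. Hence the replacement extends uniquely to a pseudofunctor, and the universal property follows. Homotopies play no part in this step.

\medskip

{\bf About the sources of the argument.} No result of \cite{DDSloc} or \cite{DDS} is assumed, but we use several of their ideas. Quasiequivalences, the comparison of formal 2-cells by evaluation under 2-functors, and the factorization in Proposition \ref{prop:i} come from \cite{DDSloc}, which proves the analogue of that proposition for homotopies. Lemma \ref{lem:lift} follows \cite[\S4.3]{DDS}, and behind it \cite[I, \S1, Lemma 7]{Quillen}. Proposition \ref{prop:r} is the closing argument of \cite[\S6]{DDS}, a form of the deformation argument of \cite[\S10]{DHKS}. In dimension 1, Szyld \cite{Szyld} defines left and right homotopy by cancelling weak equivalences, and compares them using split weak equivalences. What we add is the bicategory $\K$, the induction in {\bf B}, and the short proofs of Lemma \ref{lem:switch} and Proposition \ref{prop:replacement} that $\K$ makes possible.

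\subsection*{Organization}

Section \ref{sec:prelim} fixes notation and Section \ref{sec:model} recalls the axioms. Section \ref{sec:ho} defines $\HoC$ and contains {\bf A} and {\bf B}. Part {\bf C} occupies Sections \ref{sec:replacement} and \ref{sec:loc}.

\section{Preliminaries}\label{sec:prelim}

\begin{para}{\bf Notation.}
We write $\circ$ for vertical composition and use juxtaposition, which binds more tightly, for horizontal composition. Associators and unitors are suppressed, as coherence permits. A \emph{2-functor} is a pseudofunctor whose constraints $\phi\colon Fg\,Ff\To F(gf)$ and $\id\To F\id$ are identities. A pseudonatural transformation $\tau\colon F\To G$ has components $\tau_X$ and invertible 2-cells $\tau_f\colon Gf\,\tau_X\To\tau_Y\,Ff$. Pseudofunctors, pseudonatural transformations and modifications form the bicategory $\Hom(\C,\D)$. The dual $\C^{op}$ reverses the arrows only. Every bicategory is taken to be small in some universe; ``locally small'' refers to a fixed one.
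\end{para}

\begin{para}\label{facts}{\bf Two standard facts.}
Besides coherence, we use the following (see \cite[Chapters 6 and 11]{JY}).
\begin{enumerate}
\item A pseudonatural transformation whose components are equivalences is an equivalence.
\item Precomposition with a pseudofunctor $U$ is a 2-functor $U^*$ between bicategories $\Hom(-,\D)$, and $(VU)^*=U^*V^*$. A pseudonatural transformation $\tau\colon U\To U'$ induces a pseudonatural transformation $\tau^*\colon U^*\To U'^*$ with $((\tau^*)_F)_X=F(\tau_X)$.
\end{enumerate}
\end{para}

\begin{para}{\bf Cancellation.}
An arrow $w$ is a \emph{quasiequivalence} if all the functors $w(-)$ and $(-)w$ between hom-categories are fully faithful. Given parallel arrows $f,g$ and a 2-cell $\theta\colon wf\To wg$, we then write $w\backslash\theta\colon f\To g$ for the unique 2-cell with $w(w\backslash\theta)=\theta$. Dually, $\theta\colon fw\To gw$ gives $\theta/w\colon f\To g$. Both operations preserve vertical composites and invertibility. Equivalences are quasiequivalences.
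\end{para}

\section{Model bicategories}\label{sec:model}

The definitions in this section are those of \cite[\S3]{DDS}. Arrows $j\colon A\to X$ and $p\colon E\to B$ induce a functor from $\C(X,E)$ to the pseudopullback of $\C(A,E)\to\C(A,B)\leftarrow\C(X,B)$. The pair $(j,p)$ has the \emph{lifting property} if this functor is essentially surjective on objects and on arrows. The latter means that each arrow of the pseudopullback is isomorphic, in the category of arrows, to one in the image.

\begin{definition}
A \emph{model bicategory} is a bicategory $\C$ with classes of fibrations, cofibrations and weak equivalences subject to the axioms below. The last class is denoted $\W$, and a fibration or cofibration in $\W$ is called \emph{trivial}.
\begin{description}
\item[M0.] There are bi-initial and biterminal objects $0$ and $1$, bipushouts and bipullbacks.
\item[M1.] A cofibration and a fibration have the lifting property when either is trivial.
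\item[M2.] Each arrow is isomorphic to a cofibration followed by a trivial fibration, and also to a trivial cofibration followed by a fibration.
\item[M3.] Fibrations contain the equivalences and are stable under composition, isomorphism and bipullback. Cofibrations satisfy the dual condition.
\item[M4.] Bipullbacks of trivial fibrations and bipushouts of trivial cofibrations lie in $\W$.
\item[M5.] Equivalences lie in $\W$. If $gf\cong h$ and two of $f,g,h$ lie in $\W$, then all three do.
\end{description}
An object $X$ is \emph{cofibrant} if $0\to X$ is a cofibration, and \emph{fibrant} if $X\to1$ is a fibration.
\end{definition}

We fix a model bicategory $\C$. Exchanging fibrations and cofibrations makes $\C^{op}$ a model bicategory too. A subscript $fc$ denotes the full sub-bicategory of fibrant-cofibrant objects, and $f\cong g$ always means that $f$ and $g$ are isomorphic \emph{in $\C$}. By {\bf M2} and {\bf M5}, each weak equivalence is isomorphic to a trivial cofibration followed by a trivial fibration.

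We use {\bf M1} in the following two forms. The second is the case $A=0$, in which the pseudopullback is equivalent to $\C(X,B)$.
\begin{description}
\item[L1.] Let $j$ be a cofibration, $p$ a trivial fibration, and $\gamma\colon pa\To bj$ invertible. There are an arrow $k$ and invertible 2-cells $\zeta\colon kj\To a$, $\chi\colon pk\To b$ with $\chi j=\gamma\circ p\zeta$.
\item[L2.] Let $X$ be cofibrant and $p\colon E\to B$ a trivial fibration. Every arrow $X\to B$ is isomorphic to some $pf$. Every 2-cell in $\C(X,B)$ has the form $\nu'\circ p\delta\circ\nu$ with $\nu,\nu'$ invertible.
\end{description}
By the dual of {\bf L2}, an arrow with fibrant codomain extends, up to isomorphism, along any trivial cofibration out of its domain.

\section{The homotopy bicategory}\label{sec:ho}

We begin with the definition of $\HoC$ given in \cite[\S4]{DDS}.

\begin{definition}
Let $f,g\colon X\to Y$. A \emph{left $w$-homotopy} $H$ from $f$ to $g$ consists of arrows $d_0,d_1\colon X\to W$ and $h\colon W\to Y$, a weak equivalence $s\colon W\to Z$, and 2-cells
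\[
\eta\colon f\To hd_0,\qquad \alpha\colon sd_0\To sd_1,\qquad \eps\colon hd_1\To g,
\]
of which $\alpha$ is invertible.\footnote{In \cite{DDS}, $\alpha$ is always presented as a composite $\alpha_1^{-1}\circ\alpha_0$. Only this composite enters Definition \ref{def:ho}.}

A \emph{$q$-cylinder} for $X$ consists of a cofibration $\binom{d_0}{d_1}\colon X\amalg X\to W$, a weak equivalence $s\colon W\to X$, and invertible 2-cells $\alpha_e\colon sd_e\To\id_X$ for $e=0,1$. We call $H$ a \emph{$q$-homotopy} if $d_0,d_1,s$ and $\alpha=\alpha_1^{-1}\circ\alpha_0$ come from a $q$-cylinder.
\end{definition}

Applying {\bf M2} to the codiagonal gives each object a $q$-cylinder in which $s$ is a trivial fibration.

\begin{definition}\label{def:ho}
A 2-functor $F$ from $\C$ to any bicategory is \emph{admissible} if it sends weak equivalences to quasiequivalences. For such an $F$, put
\[
\widehat{FH}=F\eps\circ Fh\,(Fs\backslash F\alpha)\circ F\eta\colon\ Ff\To Fg.
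\]
Two finite composable sequences of left $w$-homotopies from $f$ to $g$ are \emph{equivalent} if the composites $\widehat{FH^n}\circ\dots\circ\widehat{FH^1}$ that they define agree for every admissible $F$. The equivalence classes are the 2-cells of $\HoW$, which has the objects and arrows of $\C$. Sequences are composed by concatenation, and whiskered by whiskering their data. The \emph{homotopy bicategory} is $\HoC=\HoW_{fc}$.
\end{definition}

That these are bicategories will follow from Proposition \ref{prop:embed}.

\subsection{Adjoining cancellations}

Define \emph{terms}, each having two parallel arrows of $\C$ as source and target, by the following rules.
\begin{itemize}
\item Each 2-cell of $\C$ is a term.
\item Formal vertical and horizontal composites of composable terms are terms.
\item Let $w\in\W$ and let $f,g$ be parallel. A term $\theta\colon wf\To wg$ gives a term $w\backslash\theta\colon f\To g$, and a term $\theta\colon fw\To gw$ gives a term $\theta/w\colon f\To g$.
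\end{itemize}
An admissible $F$ assigns to each term $f\To g$ a \emph{value} $Ff\To Fg$, obtained by applying $F$ to its constituents and performing the indicated operations. Let $\K$ have the objects and arrows of $\C$. Its 2-cells $f\To g$ are the terms $f\To g$, two of them being identified when their values agree for every admissible $F$. Carried out for $\C^{op}$, this construction gives $\K^{op}$.

\begin{proposition}\label{prop:K}\leavevmode
\begin{enumerate}
\item $\K$ is a bicategory, and the evident map $i\colon\C\to\K$ is an admissible 2-functor.
\item Every admissible $F$ equals $\overline F i$ for some 2-functor $\overline F$.
\item {\rm(Induction)} Let $\mathcal S$ be a class of 2-cells of $\K$ that contains the image of $i$ and is closed under vertical composition and whiskering. Suppose that $\theta\in\mathcal S$ whenever $w\theta\in\mathcal S$ or $\theta w\in\mathcal S$ for some $w\in\W$. Then $\mathcal S$ contains every 2-cell.
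\end{enumerate}
\end{proposition}

\begin{proof}
The operations on terms respect the identification. Take identities, associators and unitors from $\C$. Each axiom for a bicategory, or for the 2-functor $i$, equates two terms with the same values, and so holds in $\K$. For the same reason $w\backslash(-)$ and $(-)/w$ are inverse to whiskering with $w$. This proves 1. For 2, let $\overline F$ send a term to its value. Item 3 is induction on terms, a horizontal composite being a vertical composite of two whiskerings.
\end{proof}

\subsection{Homotopies as chains}

A \emph{$\C$-cell} is a 2-cell of $\K$ of the form $i\mu$. It is a \emph{$\C$-isomorphism} if $\mu$ can be chosen invertible in $\C$. We usually omit $i$, and we write
\[
\theta\approx\theta'\quad\text{if}\quad\theta'=\nu'\circ\theta\circ\nu\ \text{ for some $\C$-isomorphisms }\nu,\nu'.
\]
This equivalence relation is preserved by whiskering. By the interchange law, $h\cong h'$ implies $h\theta\approx h'\theta$.

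A $q$-cylinder determines the 2-cell
\[
\kappa=s\backslash(\alpha_1^{-1}\circ\alpha_0)\colon\ d_0\To d_1
\]
of $\K$. For any $\C$-cell $\mu\colon f\To g$ between arrows out of $X$ we have
\begin{equation}\label{eq:constant}
\mu=(\mu\circ f\alpha_1)\circ (fs)\kappa\circ f\alpha_0^{-1}.
\end{equation}

\begin{definition}
We name three kinds of 2-cells of $\K$.
\begin{itemize}
\item A \emph{left chain} is a vertical composite of $\C$-cells and of 2-cells $h\theta$, where $w\theta$ is a $\C$-isomorphism for some $w\in\W$.
\item A \emph{right chain} is a vertical composite of $\C$-cells and of 2-cells $\theta k$, where $\theta w$ is a $\C$-isomorphism for some $w\in\W$.
\item For a fixed $q$-cylinder, a \emph{$\kappa$-chain} is a vertical composite of $\C$-cells and of 2-cells $h\kappa$.
\end{itemize}
\end{definition}

All three classes are invariant under $\approx$ and closed under $\theta\mapsto v\theta$. The first two are dual to each other, and are also closed under $\theta\mapsto\theta u$.

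\begin{proposition}\label{prop:embed}
The map $[H^n,\dots,H^1]\mapsto\widehat{iH^n}\circ\dots\circ\widehat{iH^1}$ identifies $\HoW$ with the sub-bicategory of $\K$ whose 2-cells are the left chains. The $\kappa$-chains in $\K(X,Y)$ are the classes of sequences of $q$-homotopies on the given cylinder for $X$.
\end{proposition}

\begin{proof}
The map is well defined since $i$ is admissible, and injective since $\overline F(\widehat{iH})=\widehat{FH}$. We have $\widehat{iH}=\eps\circ h(s\backslash\alpha)\circ\eta$, which is $\eps\circ h\kappa\circ\eta$ for a $q$-homotopy. Every $\C$-cell has the latter form by \eqref{eq:constant}, so the images are as stated. Concatenation goes to vertical composition, and whiskering is respected because $(s\backslash\alpha)u=s\backslash(\alpha u)$.
\end{proof}

\subsection{Every 2-cell is a chain}

In the next three statements, $X$ is a cofibrant object with a fixed $q$-cylinder.

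\begin{lemma}\label{lem:lift}
Let $p\colon E\to B$ be a trivial fibration and $\theta\colon f_0\To f_1$ a 2-cell in $\K(X,E)$.
\begin{enumerate}
\item If $p\theta\approx h\kappa$ for some $h$, then $\theta\approx k\kappa$ for some $k$. By \eqref{eq:constant}, this applies whenever $p\theta$ is a $\C$-isomorphism.
\item If $p\theta$ is a $\kappa$-chain, so is $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $p\theta=\gamma_1^{-1}\circ h\kappa\circ\gamma_0$, with $\gamma_e\colon pf_e\To hd_e$ invertible in $\C$. The $\gamma_e$ define an invertible 2-cell $p\binom{f_0}{f_1}\To h\binom{d_0}{d_1}$. Apply {\bf L1} and restrict to the two summands. We obtain $k\colon W\to E$ and invertible 2-cells $\zeta_e\colon kd_e\To f_e$, $\chi\colon pk\To h$ of $\C$ with $\chi d_e=\gamma_e\circ p\zeta_e$. By interchange,
\[
p(\zeta_1\circ k\kappa\circ\zeta_0^{-1})
=\gamma_1^{-1}\circ\chi d_1\circ pk\kappa\circ\chi^{-1}d_0\circ\gamma_0
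=\gamma_1^{-1}\circ h\kappa\circ\gamma_0=p\theta .
\]
Now cancel $p$.

2. Write $p\theta$ as a composite of $\C$-cells and 2-cells $h\kappa$. By {\bf L2}, each intermediate arrow $X\to B$ is isomorphic in $\C$ to some $pf$. Insert these isomorphisms and their inverses, and cancel $p$ from each factor. This expresses $\theta$ as a composite of 2-cells $\theta'$ such that either $p\theta'\approx h\kappa$ or $p\theta'$ is a $\C$-cell. The first case is item 1. In the second, {\bf L2} gives $p\theta'=\nu'\circ p\delta\circ\nu$, with $\delta$ a $\C$-cell and $\nu,\nu'$ $\C$-isomorphisms. Then $\theta'=(p\backslash\nu')\circ\delta\circ(p\backslash\nu)$, and item 1 applies to the outer factors.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $\theta$ be a 2-cell in $\K(X,A)$, let $w\colon A\to B$ be a weak equivalence, and let $v\colon A\to Y$ have fibrant codomain. If $w\theta$ is a $\kappa$-chain, so is $v\theta$. If $w\theta$ is a $\C$-isomorphism, then $v\theta\approx k\kappa$ for some $k$.
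\end{corollary}

\begin{proof}
Factor $w\cong pj$, with $j$ a trivial cofibration and $p$ a trivial fibration. As $Y$ is fibrant, $v\cong v'j$ for some $v'$. Then $p(j\theta)\approx w\theta$ and $v\theta\approx v'(j\theta)$, so it suffices to apply Lemma \ref{lem:lift} to $j\theta$.
\end{proof}

\begin{lemma}\label{lem:switch}
If $Y$ is fibrant, the left chains, the right chains and the $\kappa$-chains in $\K(X,Y)$ coincide.
\end{lemma}

\begin{proof}
Left chains are $\kappa$-chains by Corollary \ref{cor:lift}. Next, $d_0\in\W$ by {\bf M5}, so there is $\sigma\colon d_0s\To\id_W$ in $\K$ with $\sigma d_0=d_0\alpha_0$. The interchange law gives $\kappa\circ\sigma d_0=\sigma d_1\circ d_0s\kappa$. Substituting $s\kappa=\alpha_1^{-1}\circ\alpha_0$, we find
\[
\kappa=\sigma d_1\circ d_0\alpha_1^{-1}.
\]
Since $\sigma d_0$ is a $\C$-isomorphism, $\kappa$ is a right chain, and hence so is every $\kappa$-chain. In particular left chains in $\K(X,Y)$ are right chains. The converse is the same statement for $\C^{op}$.
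\end{proof}

When $X$ is cofibrant and $Y$ is fibrant we may therefore speak simply of \emph{chains} in $\K(X,Y)$. This notion is self-dual and does not depend on a cylinder.

\begin{theorem}\label{thm:chains}
If $X$ is cofibrant and $Y$ is fibrant, every 2-cell in $\K(X,Y)$ is a chain. Consequently $\HoC=\K_{fc}$, and every 2-cell in $\HoC(X,Y)$ is the class of a sequence of $q$-homotopies on any prescribed $q$-cylinder for $X$.
\end{theorem}

\begin{proof}
Define a class $\mathcal S$ as follows. For arbitrary objects $A,B$, a 2-cell $\theta$ in $\K(A,B)$ belongs to $\mathcal S$ if $v\theta u$ is a chain for all arrows $u\colon X\to A$ and $v\colon B\to Y$ with $X$ cofibrant and $Y$ fibrant. This class contains the $\C$-cells and is closed under vertical composition and whiskering.

Suppose that $w\theta\in\mathcal S$, where $w\colon B\to B'$ is a weak equivalence, and let $u,v$ be as above. By {\bf M2} there is a weak equivalence $w'\colon B'\to Y'$ with $Y'$ fibrant. Then $(w'w)(\theta u)$ is a chain and $w'w\in\W$, so $v(\theta u)$ is a chain by Corollary \ref{cor:lift}. Hence $\theta\in\mathcal S$. The definition of $\mathcal S$ is self-dual, so $\theta w\in\mathcal S$ with $w\in\W$ also implies $\theta\in\mathcal S$.

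By Proposition \ref{prop:K}, $\mathcal S$ contains every 2-cell. Taking identities for $u$ and $v$ gives the first assertion, and Proposition \ref{prop:embed} gives the others.
\end{proof}

\subsection{Reduction to a single homotopy}

This subsection is not needed for the localization theorem. To replace a sequence of $q$-homotopies by a single one, \cite[\S4.1]{DDS} imposes further axioms. Among them are the existence of lax bipushouts, that is, bi-cocomma objects ({\bf MM0}), and the requirement that a lax bipushout of a trivial cofibration lie in $\W$ ({\bf MM4}). We recover that result with the same gluing of cylinders.

\begin{proposition}
Assume {\bf MM0} and {\bf MM4}. Every 2-cell in $\HoC(X,Y)$ is the class of one $q$-homotopy, on any prescribed $q$-cylinder for $X$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:chains}, it suffices to show that each composite $h_2\kappa\circ\mu\circ h_1\kappa$, with $\mu$ a $\C$-cell, is $\approx k\kappa$ for some $k$. Let $\delta\colon b_1d_1\To b_2d_0$ be the lax bipushout of $d_1$ and $d_0$, and put $\omega=b_2\kappa\circ\delta\circ b_1\kappa$. The triple $(h_1,h_2,\mu)$ induces an arrow $h$, with isomorphisms $hb_1\cong h_1$ and $hb_2\cong h_2$ that carry $h\delta$ to $\mu$. By interchange,
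\[
h\omega\approx h_2\kappa\circ\mu\circ h_1\kappa .
\]
In the same way $(s,s,\alpha^{-1})$ induces an arrow $t$ with $tb_1\cong s$ and $t\omega\approx\alpha\circ\alpha^{-1}\circ\alpha$, so that $t\omega$ is a $\C$-isomorphism. As $X$ is cofibrant, $d_0$ and $d_1$ are trivial cofibrations by {\bf M3} and {\bf M5}. Hence $b_1\in\W$ by {\bf MM4}, and $t\in\W$ by {\bf M5}. Corollary \ref{cor:lift} now gives $h\omega\approx k\kappa$.
\end{proof}

\section{Fibrant-cofibrant replacement}\label{sec:replacement}

For each object $X$, use {\bf M2} to choose a trivial fibration $\rho_X\colon QX\to X$ with $QX$ cofibrant, and a trivial cofibration $\lambda_X\colon QX\to TX$ with $TX$ fibrant. Then $TX$, usually written $RQX$, is fibrant-cofibrant. For each $f\colon X\to Y$, use {\bf L2} and its dual to choose arrows $Qf,Tf$ and invertible 2-cells of $\C$ as follows:
\[
\vcenter{\xymatrix@C=3pc{
X\ar[d]_f\ar@{}[dr]|{\cong} & QX\ar[l]_{\rho_X}\ar[r]^{\lambda_X}\ar[d]|{Qf}\ar@{}[dr]|{\cong} & TX\ar[d]^{Tf}\\
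Y & QY\ar[l]^{\rho_Y}\ar[r]_{\lambda_Y} & TY}}
\qquad\qquad
\begin{aligned}
\rho_f&\colon f\,\rho_X\To\rho_Y\,Qf,\\
\lambda_f&\colon Tf\,\lambda_X\To\lambda_Y\,Qf.
\end{aligned}
\]
On $\C_{fc}$ we make the trivial choices: $QX=TX=X$, $Qf=Tf=f$, and $\rho,\lambda$ are identities. By {\bf M5}, if $f$ is a weak equivalence then so are $Qf$ and $Tf$.

\begin{proposition}\label{prop:replacement}
These choices extend to pseudofunctors $Q,T\colon\K\to\K$ and pseudonatural transformations $\rho\colon Q\To\id$, $\lambda\colon Q\To T$. The pseudofunctor $T$ restricts to the identity on $\K_{fc}$.
\end{proposition}

\begin{proof}
Consider the usual bicategory of diagrams $\bullet\leftarrow\bullet\to\bullet$ in $\K$, and let $\G$ be its full sub-bicategory on the chosen diagrams $X\leftarrow QX\to TX$. An arrow $\mathbf f$ of $\G$ consists of arrows $f\colon X\to Y$, $f'\colon QX\to QY$, $f''\colon TX\to TY$ and invertible 2-cells $\rho_{\mathbf f}\colon f\rho_X\To\rho_Yf'$, $\lambda_{\mathbf f}\colon f''\lambda_X\To\lambda_Yf'$. A 2-cell $\mathbf f\To\mathbf g$ is a triple $(\theta,\theta',\theta'')$ of 2-cells between the components such that
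\begin{equation}\label{eq:G}
\rho_Y\theta'\circ\rho_{\mathbf f}=\rho_{\mathbf g}\circ\theta\rho_X,
\qquad
\lambda_Y\theta'\circ\lambda_{\mathbf f}=\lambda_{\mathbf g}\circ\theta''\lambda_X.
\end{equation}
Arrows compose by pasting, and the remaining structure is componentwise. By this definition, the three projections $P,P',P''\colon\G\to\K$ are 2-functors, and $\rho\colon P'\To P$ and $\lambda\colon P'\To P''$ are pseudonatural.

Given $\theta$, the first equation in \eqref{eq:G} has exactly one solution $\theta'$, since $\rho_Y$ is a quasiequivalence in $\K$. The second then has exactly one solution $\theta''$, since $\lambda_X$ is a quasiequivalence. Thus $P$ is fully faithful on hom-categories.

Let $SX$ be the diagram chosen for $X$, and let $Sf=(f,Qf,Tf,\rho_f,\lambda_f)$. Define $S\theta$ to be the unique 2-cell over $\theta$. Define the constraints $Sg\,Sf\To S(gf)$ and $\id\To S\id$ to be the unique 2-cells over the identities; they are invertible. Each pseudofunctor axiom for $S$ equates two parallel 2-cells with the same image under $P$, and therefore holds. So $S\colon\K\to\G$ is a pseudofunctor with $PS=\id$. Put $Q=P'S$ and $T=P''S$, and restrict $\rho,\lambda$ along $S$.

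On $\K_{fc}$, the trivial choices are preserved by composition and contain the identities. There the constraints of $S$ are identities and $S\theta=(\theta,\theta,\theta)$, which proves the last claim.
\end{proof}

\section{The localization theorem}\label{sec:loc}

By Theorem \ref{thm:chains}, $T$ takes values in the full sub-bicategory $\K_{fc}=\HoC$. Write $r\colon\K\to\HoC$ for its corestriction and $J\colon\HoC\to\K$ for the inclusion, so that $rJ=\id$ and $Jr=T$. We define
\[
q=ri\colon\C\longrightarrow\HoC .
\]
For the same choices of replacements, this is the pseudofunctor $q$ of \cite{DDS}. Indeed, there too $\rho$ and $\lambda$ are pseudonatural, and by \eqref{eq:G} this determines the action on 2-cells and the constraints.

We denote by $\Hom_\W(\C,\D)$ and $\Hom_\W(\K,\D)$ the full sub-bicategories of pseudofunctors that send weak equivalences to equivalences.

\begin{theorem}[Descotte--Dubuc--Szyld]\label{thm:main}
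Let $\C$ be a model bicategory. The pseudofunctor $q$ sends weak equivalences to equivalences, and for every bicategory $\D$,
\[
q^*\colon\Hom(\HoC,\D)\longrightarrow\Hom_\W(\C,\D)
\]
is a biequivalence.
\end{theorem}

Since $q^*=i^*r^*$, the theorem follows from the next three propositions. The first uses the classical argument for Whitehead's theorem.

\begin{proposition}\label{prop:whitehead}
The pseudofunctor $r$ sends weak equivalences to equivalences.
\end{proposition}

\begin{proof}
As $T$ preserves weak equivalences and $\HoC$ is full in $\K$, it suffices to show that a weak equivalence $w$ of $\C_{fc}$ is an equivalence in $\K$. Factor $w\cong pj$, with $j$ a trivial cofibration and $p$ a trivial fibration. The codomain of $p$ is cofibrant, so {\bf L2} gives $t$ with $pt\cong\id$. Cancelling $p$ from $ptp\cong p$ gives an invertible 2-cell $tp\To\id$ in $\K$. Thus $p$ is an equivalence in $\K$, and dually so is $j$.
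\end{proof}

\begin{proposition}\label{prop:r}
The 2-functor $r^*\colon\Hom(\HoC,\D)\to\Hom_\W(\K,\D)$ is a biequivalence, with pseudoinverse $J^*$.
\end{proposition}

\begin{proof}
It has the stated codomain by Proposition \ref{prop:whitehead}, and $J^*r^*=\id$, $r^*J^*=T^*$. Since $Q$ and $T$ preserve weak equivalences, $Q^*$ and $T^*$ restrict to $\Hom_\W(\K,\D)$. For $F$ in this bicategory, all the arrows $F(\rho_X)$ and $F(\lambda_X)$ are equivalences. By \ref{facts}, using item 1 twice, $\rho^*\colon Q^*\To\id$ and $\lambda^*\colon Q^*\To T^*$ are equivalences. Hence $T^*$ is equivalent to the identity.
\end{proof}

\begin{proposition}\label{prop:i}
The 2-functor $i^*\colon\Hom_\W(\K,\D)\to\Hom_\W(\C,\D)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $F\in\Hom_\W(\C,\D)$. Define $\C_F$ to have the objects and arrows of $\C$, a 2-cell $f\To g$ being a 2-cell $Ff\To Fg$ of $\D$. Vertical composition is that of $\D$, and horizontal composition is that of $\D$ conjugated by $\phi$. The associators and unitors are the images of those of $\C$, and so are coherent. They are natural because the pseudofunctor axioms express them as conjugates of those of $\D$.

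Then $F$ is the composite of a 2-functor $F'\colon\C\to\C_F$ and a pseudofunctor $F''\colon\C_F\to\D$ that is the identity on 2-cells. Being fully faithful on hom-categories, $F''$ reflects quasiequivalences. So $F'$ is admissible, and $F=F''\,\overline{F'}\,i$ by Proposition \ref{prop:K}. Thus $i^*$ is surjective on objects.

Now let $F,G\in\Hom_\W(\K,\D)$ and let $\tau\colon Fi\To Gi$ be pseudonatural. The same data define a pseudonatural transformation $F\To G$ provided that, for every $\theta\colon f\To g$ in $\K(X,Y)$, the 2-cells
\[
N_1(\theta)=\tau_g\circ G\theta\,\tau_X
\qquad\text{and}\qquad
N_2(\theta)=\tau_Y\,F\theta\circ\tau_f
\]
are equal; the other axioms are unchanged. The class $\mathcal S$ of those $\theta$ for which they are equal contains the $\C$-cells and is closed under vertical composition. Suppressing the natural isomorphisms $\phi$, the composition axiom for $\tau$ and the interchange law give, for $e=1,2$,
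\[
N_e(v\theta)=\tau_v\,Fg\circ Gv\,N_e(\theta),
\qquad
N_e(\theta u)=N_e(\theta)\,Fu\circ Gf\,\tau_u .
\]
So $\mathcal S$ is closed under whiskering. If $v\in\W$, then $Gv$ is an equivalence, and since $\tau_v$ is invertible the first formula shows that $v\theta\in\mathcal S$ implies $\theta\in\mathcal S$. The second formula does the same for $\theta u$ with $u\in\W$. By induction (Proposition \ref{prop:K}), $\mathcal S$ contains every 2-cell.

Hence $i^*$ is bijective on the transformations from $F$ to $G$. If $Fi=Gi$, taking $\tau$ to be the identity gives $F\theta=G\theta$ for all $\theta$, so $i^*$ is injective on objects. Finally, the definition of a modification involves only the objects and arrows of the domain, and these are the same for $\C$ and $\K$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
Axiom {\bf M4} was not used. The lifting of non-invertible 2-cells was used only in item 2 of Lemma \ref{lem:lift} and its dual. If {\bf M1} is weakened to essential surjectivity on objects, as in \cite{Descotte}, then Sections \ref{sec:replacement} and \ref{sec:loc} still show that $\C\to\K_{fc}$ is the localization. The stronger axiom serves to describe its 2-cells as homotopies.
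\end{remark}

We end with the two further properties of $\HoC$ established in \cite{DDS}.

\begin{corollary}
If $\C$ is a 2-category, so is $\HoC$. If $\C_{fc}$ is locally small, so is $\HoC$.
\end{corollary}

\begin{proof}
The associators and unitors of $\K$ come from $\C$, which gives the first claim. For fibrant-cofibrant $X$ and $Y$, fix a $q$-cylinder for $X$ in which $s\colon W\to X$ is a fibration. By {\bf M3}, $W$ is fibrant-cofibrant. By Theorem \ref{thm:chains}, each 2-cell in $\HoC(X,Y)$ is determined by a finite list of 2-cells in $\C(X,Y)$ and arrows $W\to Y$, and such lists form a small set.
\end{proof}

\end{document}
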